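\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Prd}{\mathsf{Prd}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pair}[1]{\langle #1\rangle}
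\newcommand{\exw}{\mathsf{ex}/\mathsf{wlex}}
\newcommand{\regw}{\mathsf{reg}/\mathsf{wlex}}
\newcommand{\exl}{\mathsf{ex}/\mathsf{lex}}
\newcommand{\regl}{\mathsf{reg}/\mathsf{lex}}
\newcommand{\exr}{\mathsf{ex}/\mathsf{reg}}

\title{Quotients, generalized existential completions\\ and weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize generalized existential completions, along any class of arrows containing the projections, through their regular and exact completions.

We show that an elementary existential doctrine $P$ is the completion of a subfunctor $Q$ along such a class if and only if the class satisfies two conditions involving equality and the exact completion of $P$ is canonically the $\exw$-completion of the category of predicates of $Q$. The subfunctor need not contain equality, meets or top elements. If it contains the top elements, the same holds for regular completions.

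This extends the theorems of Maietti and Trotta on pure and on full existential completions, which are the two extreme cases. In between, the category of predicates is a homotopy category, and weak limits cannot be avoided.

We also determine, up to arbitrary equivalence, the exact categories which come from pure existential completions. They form a proper subclass of the $\exl$-completions.
\end{abstract}

\section{Introduction}

This paper describes the regular and exact completions of the doctrines obtained by freely adding existential quantifiers along a class of arrows.

A category with weak finite limits has a regular and an exact completion, and both can be recognized from their projective objects \cite{Ca,CV}. An elementary, pure existential doctrine $P$ also has a regular completion $\Reg(P)$ and an exact completion $\Ex(P)$ \cite{UEC,MPR}, the latter being the tripos-to-topos construction of \cite{HJP}. Trotta \cite{Tr} introduced a third construction, the \emph{generalized existential completion} $P'^{\Lambda}$. It adds to a primary doctrine $P'$ left adjoints along the arrows of a class $\Lambda$.

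Maietti and Trotta related these constructions for two choices of $\Lambda$. The first is the class of projections, which gives the \emph{pure} existential completion. The main theorem of \cite{MTq} says that $P$ is the pure existential completion of an elementary subdoctrine $P'$ exactly when $\Reg(P)$ and $\Ex(P)$ are canonically the $\regl$ and $\exl$-completions of the category of predicates of $P'$. The second is the class of all arrows of a lex base, which gives the \emph{full} existential completion. Here a similar statement holds with the Grothendieck category of $P'$ \cite{MT21,MT25}. The extension to other generalized existential completions is proposed in the conclusion of \cite{MTq}. As far as we know, only these two cases have been treated.

In both cases the equality is known beforehand: in the first it belongs to $P'$, and in the second it is equality of arrows. For other classes, equality is created by the completion and behaves as a homotopy relation. We solve the problem in this generality.

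We begin by removing all the hypotheses on $P'$. For an arbitrary subfunctor $Q$ of $P$, we show that $\Ex(P)$ is canonically the $\exw$-completion of the category of predicates $\Prd(Q)$ if and only if the elements of $Q$ are pure existential splittings and generate $P$ under left adjoints along arbitrary arrows (Theorem~\ref{thm:cover}).

Our main result, Theorem~\ref{thm:main}, concerns any class $\Lambda$ containing the projections. It says that $P$ is the $\Lambda$-existential completion of $Q$ if and only if this canonical equivalence holds and $\Lambda$ is \emph{adapted} to $Q$. This means that the arrows of $\Lambda$ lift equalities, and that equalities and meets can be expressed by quantifying along $\Lambda$. Under the hypotheses of \cite{MTq} adaptedness is automatic, and both earlier theorems follow (Corollary~\ref{cor:known}). Nothing is lost by assuming that $\Lambda$ contains the projections (Proposition~\ref{prop:plus}).

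We keep the strategy of \cite{MTq}, where existential splittings provide the projective objects needed for the theorems of Carboni and Vitale. Two steps are added. One is a converse, which recovers splittings from projectivity using only closure under reindexing. The other separates the existence of witnesses up to equality, which is all that $\Ex(P)$ detects, from the lifting property which makes the witnesses strict. Projective covers are used to recognize a different completion, the relational quotient completion, in \cite{DP1}.

We then apply the theorem to primary doctrines. We show that $P'^\Lambda$ is elementary exactly when there are path objects with transport, and that its regular and exact completions are then those of a homotopy category (Theorem~\ref{thm:path}). This includes the path categories of van den Berg and Moerdijk \cite{BM}. We decide when the result is an $\exl$-completion (Proposition~\ref{prop:lex}), and show with chain complexes that it need not be. Finally, Theorem~\ref{thm:range} determines the exact categories reached by our theorem and those reached by the theorem of \cite{MTq}.

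\section{Doctrines and categories of predicates}

We fix notation for the notions of \cite{EQC,UEC,MPR}. Throughout, $\C$ is a category with finite products. We assume the axiom of choice and leave questions of size to a choice of universe.

An \textbf{indexed poset} is a functor $P\colon\C^{\op}\to\mathsf{Pos}$. For $\gamma\in P(A)$ and $x\colon X\to A$ we write $\gamma(x)$ for the reindexing $P_x(\gamma)$, and we write $\gamma(x,y)$ for $\gamma(\pair{x,y})$. Variables in a formula stand for product projections.

\begin{definition}\label{def:doctrines}
An indexed poset $P$ is a \textbf{primary doctrine} if its fibres have finite meets, preserved by reindexing. A primary doctrine is
\begin{itemize}
\item \textbf{elementary} if for each $A$ there is $\delta_A\in P(A\times A)$ such that
\[\top\le\delta_A(a,a)\qquad\text{and}\qquad \gamma(y,a)\wedge\delta_A(a,a')\le\gamma(y,a')\]
for all $Y$ and all $\gamma\in P(Y\times A)$;
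\item \textbf{pure existential} if reindexing along each projection $\pi$ has a left adjoint $\exists_\pi$, and these satisfy the Beck--Chevalley condition and Frobenius reciprocity.
\end{itemize}
\end{definition}

The two inequalities for $\delta_A$ amount to the unit and counit in the usual definition of equality by adjunctions. For $x,y\colon X\to A$ we write $x\approx y$ for $\delta_A(x,y)$. This equality is symmetric, transitive and substitutive, and on a product it is computed componentwise.

If $P$ is elementary and pure existential, reindexing along any $f\colon B\to A$ has the left adjoint
\begin{equation}\label{eq:exists}
(\exists_f\beta)(a)=\exists b\,\big(\beta(b)\wedge fb\approx a\big).
\end{equation}
These adjoints satisfy Frobenius reciprocity. They need not satisfy the Beck--Chevalley condition, and we shall not assume that they do.

A \textbf{subfunctor} $Q$ of $P$ is a family of subsets $Q(A)\subseteq P(A)$ closed under reindexing, with the induced order. It is a \textbf{primary subdoctrine} if it is closed under finite meets. It is an \textbf{elementary subdoctrine} if it also contains every $\delta_A$.

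\begin{definition}
The \textbf{Grothendieck category} $\Gr_Q$ of an indexed poset $Q$ has as objects the pairs $(A,\alpha)$ with $\alpha\in Q(A)$. Its arrows $(A,\alpha)\to(B,\beta)$ are the arrows $f\colon A\to B$ with $\alpha\le\beta(f)$.

If $Q$ is a subfunctor of an elementary doctrine $P$, its \textbf{category of predicates} $\Prd(Q)$ is the quotient of $\Gr_Q$ which identifies $f,g\colon(A,\alpha)\to(B,\beta)$ when $\alpha\le f\approx g$ in $P(A)$.
\end{definition}

Thus $\Prd(Q)$ is a full subcategory of $\Prd(P)$. The latter has finite limits: the product of $(A,\alpha)$ and $(B,\beta)$ is $(A\times B,\alpha(\pi_1)\wedge\beta(\pi_2))$, and the equalizer of $[f]$ and $[g]$ is $(A,\alpha\wedge f\approx g)$. When $Q$ is an elementary subdoctrine, $\Prd(Q)$ is closed under these limits and is the category considered in \cite{MTq}.

\section{The generalized existential completion}

We recall the construction of \cite{Tr}. It makes sense for any indexed poset, as in \cite{Hof,Fr} for the pure and the full case, and it only needs weak pullbacks.

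\begin{definition}
A class $\Lambda$ of arrows of $\C$ is a \textbf{weak left class} if
\begin{itemize}
\item it contains the isomorphisms and is closed under composition and under $f\mapsto\id_X\times f$;
\item for all $f\colon B\to A$ in $\Lambda$ and $g\colon A'\to A$ there is a weak pullback $fg'=gf'$ with $f'\in\Lambda$.
\end{itemize}
It is a \textbf{left class} if, moreover, all pullbacks of its arrows exist and belong to $\Lambda$.
\end{definition}

Left classes are the classes used in \cite{Tr,MTc}. By a \emph{projection} we mean a leg of any binary product diagram. The projections form a left class.

Let $Q$ be an indexed poset and $\Lambda$ a weak left class. A \textbf{point} of $A$ is a pair $(x,\xi)$ with $x\colon X\to A$ and $\xi\in Q(X)$. We preorder the points of $A$ by putting $(x,\xi)\preceq(y,\eta)$ when there is $s$ with $ys=x$ and $\xi\le\eta(s)$.

Let $Q^\Lambda(A)$ be the poset reflection of the points $(f,\beta)$ with $f\in\Lambda$. We say that $(x,\xi)$ \textbf{forces} $[f,\beta]$, and write $(x,\xi)\Vdash[f,\beta]$, when $(x,\xi)\preceq(f,\beta)$. Then $\gamma\le\gamma'$ holds in $Q^\Lambda(A)$ exactly when every point forcing $\gamma$ forces $\gamma'$.

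For $g\colon A'\to A$, choose a weak pullback as in the definition and put $[f,\beta](g)=[f',\beta(g')]$. The weak universal property gives
\begin{equation}\label{eq:reindex}
(x,\xi)\Vdash\gamma(g)\iff(gx,\xi)\Vdash\gamma .
\end{equation}
So reindexing is well defined, monotone and functorial. The indexed poset $Q^\Lambda$ is the \textbf{$\Lambda$-existential completion} of $Q$. We regard $Q$ as a subfunctor of it through $\alpha\mapsto[\id,\alpha]$. By \eqref{eq:reindex},
\begin{equation}\label{eq:force}
(x,\xi)\Vdash\gamma\iff\xi\le\gamma(x).
\end{equation}
For $f\in\Lambda$, the map $\exists_f[g,\beta]=[fg,\beta]$ is left adjoint to reindexing along $f$, again by \eqref{eq:reindex}. In particular $[f,\beta]=\exists_f\beta$. Directly from the definition of forcing,
\begin{equation}\label{eq:sum}
(x,\xi)\Vdash\exists_f\gamma\iff\text{there is $s$ with $fs=x$ and $(s,\xi)\Vdash\gamma$.}
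\end{equation}

\begin{lemma}\label{lem:primary}
If $P'$ is primary and $\Lambda$ contains the projections, then $P'^\Lambda$ is a pure existential doctrine. A point forces a finite meet exactly when it forces each of its terms.
\end{lemma}

\begin{proof}
Every point forces $[\id,\top]$. Given $[f,\beta]$ and $[g,\beta']$ over the same object, choose a weak pullback $fg'=gf'$ with $f'\in\Lambda$. The points forcing $[gf',\beta(g')\wedge\beta'(f')]$ are those forcing both elements, so this is their meet. Reindexing preserves finite meets by \eqref{eq:reindex}.

For a projection $\pi_1\colon A\times B\to A$, \eqref{eq:sum} says that $(x,\xi)\Vdash\exists_{\pi_1}\gamma$ exactly when $(\pair{x,h},\xi)\Vdash\gamma$ for some $h$. Together with \eqref{eq:reindex}, this shows that the two sides of the Beck--Chevalley condition are forced by the same points. The same holds for Frobenius reciprocity.
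\end{proof}

For primary $P'$ and a left class $\Lambda$, the doctrine $P'^\Lambda$ is the one constructed in \cite{Tr}. We write $P'^\exists$ when $\Lambda$ is the class of projections.

For a subfunctor $Q$ of $P$, we say that \textbf{$P$ is the $\Lambda$-existential completion of $Q$} if the inclusion extends to an isomorphism $Q^\Lambda\cong P$. The next lemma is the recognition principle of \cite{MTc,Fr}, and we check that it holds in our setting.

\begin{lemma}\label{lem:recog}
Let $P$ be elementary and pure existential, $Q$ a subfunctor, and $\Lambda$ a weak left class. Then $P$ is the $\Lambda$-existential completion of $Q$ if and only if:
\begin{itemize}
\item[(C1)] every element of $P$ is \textbf{$\Lambda$-covered}, that is, equal to $\exists_f\beta$ with $f\in\Lambda$ and $\beta$ in $Q$;
\item[(C2)] whenever $\xi\le(\exists_f\gamma)(x)$, with $f\in\Lambda$, $\xi$ in $Q$ and $\gamma$ in $P$, there is $s$ with $fs=x$ and $\xi\le\gamma(s)$.
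\end{itemize}
\end{lemma}

\begin{proof}
An isomorphism of indexed posets preserves left adjoints. So the conditions are necessary, by $[f,\beta]=\exists_f\beta$, \eqref{eq:force} and \eqref{eq:sum}.

Assume them, and let $f\in\Lambda$ and $\beta$ be in $Q$. By (C2) and the unit $\beta\le(\exists_f\beta)(f)$,
\[(x,\xi)\Vdash[f,\beta]\iff\xi\le(\exists_f\beta)(x)\ \text{ in $P$.}\]
Taking for $(x,\xi)$ a representative of another element of $Q^\Lambda(A)$, we see that $\theta[f,\beta]=\exists_f\beta$ is well defined and preserves and reflects the order. It is surjective by (C1), and it fixes $Q$. Also by (C1), an element $\gamma\in P(A)$ is determined by the points $(x,\xi)$ with $\xi\le\gamma(x)$. Hence $\theta$ is natural by \eqref{eq:reindex}.
\end{proof}

\section{Regular and exact completions}

We collect the results on completions that we shall use. Projective always means regular projective. In a regular category, an object is projective exactly when all regular epimorphisms onto it split. A \textbf{projective cover} is a full subcategory of projectives such that every object is a regular quotient of one of its objects. The projectives are then the retracts of the objects of the cover.

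\begin{theorem}[\cite{CV}]\label{thm:CV}
If $\Hh$ has weak finite limits, it embeds fully as a projective cover in the regular category $\Hh_{\regw}$ and in the exact category $\Hh_{\exw}$.

Conversely, let $F\colon\Hh\to\E$ be full and faithful, with image a projective cover of a regular category $\E$. Then $\Hh$ has weak finite limits, and:
\begin{enumerate}
\item if $\E$ is exact, $F$ extends to an equivalence $\Hh_{\exw}\equiv\E$;
\item if every object of $\E$ is a subobject of a finite product of objects in the image, $F$ extends to an equivalence $\Hh_{\regw}\equiv\E$.
\end{enumerate}
If $\Hh$ has finite limits, these completions are $\Hh_{\regl}$ and $\Hh_{\exl}$, the embeddings preserve finite limits, and $\Hh_{\exl}\equiv(\Hh_{\regl})_{\exr}$.
\end{theorem}

Idempotents split in a lex category $\D$. Hence the projectives of $\D_{\exl}$ are, up to isomorphism, the objects of $\D$, and they are closed under finite limits.

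\subsection{The completions of a doctrine}

Let $P$ be elementary and pure existential. The regular category $\Reg(P)$ has the same objects as $\Prd(P)$. An arrow $(A,\alpha)\to(B,\beta)$ is an element $\phi\in P(A\times B)$ such that
\[\phi(a,b)\le\alpha(a)\wedge\beta(b),\qquad\alpha(a)\le\exists b\,\phi(a,b),\qquad\phi(a,b)\wedge\phi(a,b')\le b\approx b'.\]
Arrows compose as relations. We use the following facts from \cite{MPR}; see also \cite[Secs.~4 and~5]{MTq}.
\begin{itemize}
\item[(R1)] Parallel arrows $\phi\le\psi$ are equal.
\item[(R2)] An arrow $\phi\colon(A,\alpha)\to(B,\beta)$ is a regular epimorphism exactly when $\beta(b)=\exists a\,\phi(a,b)$.
\item[(R3)] The \textbf{graph functor} $G\colon\Prd(P)\to\Reg(P)$ is the identity on objects and sends $[f]\colon(A,\alpha)\to(B,\beta)$ to $\alpha(a)\wedge fa\approx b$. It is faithful and preserves finite limits.
\end{itemize}
By (R2) and \eqref{eq:exists}, $G[f]$ is a regular epimorphism exactly when $\beta=\exists_f\alpha$.

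The exact completion of $P$ is $\Ex(P)=\Reg(P)_{\exr}$ \cite{UEC}. The embedding of $\Reg(P)$ in $\Ex(P)$ is full, faithful and regular, and every object of $\Ex(P)$ is a regular quotient of an object of $\Reg(P)$ \cite{CV,La}.

\begin{lemma}\label{lem:regex}
A full subcategory of $\Reg(P)$ is a projective cover of $\Reg(P)$ if and only if it is a projective cover of $\Ex(P)$.
\end{lemma}

\begin{proof}
The embedding is regular and conservative, so it preserves and reflects regular epimorphisms. Since $\Reg(P)$ covers $\Ex(P)$, the two covering conditions agree. An object of $\Reg(P)$ which is projective in $\Ex(P)$ is projective in $\Reg(P)$, by fullness.

Let $X$ be projective in $\Reg(P)$, and let $e\colon Y\to X$ be a regular epimorphism of $\Ex(P)$. Choose a regular epimorphism $e'\colon Z\to Y$ with $Z$ in $\Reg(P)$. Then $ee'$ splits, and so does $e$.
\end{proof}

Let $Q$ be a subfunctor of $P$, and let $G_Q$ be the restriction of $G$ to $\Prd(Q)$. We say that \textbf{$G_Q$ induces an equivalence} $\Prd(Q)_{\exw}\equiv\Ex(P)$ if $\Prd(Q)$ has weak finite limits and some such equivalence extends $G_Q$, up to isomorphism. We use the same expression for $\Reg(P)$. When $Q$ is an elementary subdoctrine, the universal properties of the $\regl$ and $\exl$-completions show that this is the condition appearing in \cite{MTq}.

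\section{Characterization of generalized existential completions by their quotients}

In this section $P$ is an elementary, pure existential doctrine on $\C$, and $Q$ is an arbitrary subfunctor of $P$. We first determine when $G_Q$ induces an equivalence, and then when $P$ is a completion of $Q$.

Following \cite{MTc,MTq}, an element $\xi\in P(X)$ is a \textbf{pure existential splitting} if, whenever $\xi(x)\le\exists b\,\gamma(x,b)$ with $\gamma\in P(X\times B)$, there is $h\colon X\to B$ with $\xi\le\gamma(\id,h)$. Such an element has witnesses along every arrow, but only up to equality.

\begin{lemma}\label{lem:upto}
Let $\xi\in P(X)$ be a pure existential splitting. If $\xi\le(\exists_f\gamma)(x)$, where $f\colon B\to A$ and $x\colon X\to A$, then there is $s\colon X\to B$ with $\xi\le\gamma(s)\wedge fs\approx x$.
\end{lemma}

\begin{proof}
By \eqref{eq:exists} and the Beck--Chevalley condition for projections, the hypothesis reads $\xi(z)\le\exists b\,(\gamma(b)\wedge fb\approx xz)$. Apply the definition.
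\end{proof}

The direct implication of the next lemma is proved in \cite[Sec.~5]{MTq}. We repeat the short argument and add the converse.

\begin{lemma}\label{lem:proj}
An element $\xi\in P(X)$ is a pure existential splitting if and only if $(X,\xi)$ is projective in $\Reg(P)$ and every arrow of $\Reg(P)$ with domain $(X,\xi)$ is in the image of $G$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $\phi\colon(X,\xi)\to(B,\beta)$. Since $\xi(x)\le\exists b\,\phi(x,b)$, there is $h$ with $\xi\le\phi(\id,h)\le\beta(h)$. Substitution gives $G[h]\le\phi$, so $G[h]=\phi$ by (R1).

Let $e\colon(B,\beta)\to(X,\xi)$ be a regular epimorphism. By (R2) there is $h$ with $\xi\le e(h,\id)\le\beta(h)$. The composite $e\circ G[h]$ is $\xi(x)\wedge e(hx,x')$. It lies above the identity $\xi(x)\wedge x\approx x'$, so it equals the identity by (R1).

$(\Leftarrow)$ Suppose that $\xi(x)\le\exists b\,\gamma(x,b)$. By Frobenius reciprocity,
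\[G[\pi_1]\colon(X\times B,\xi(\pi_1)\wedge\gamma)\to(X,\xi)\]
is a regular epimorphism. It has a section, which is of the form $G[\pair{u,h}]$. Thus $\xi\le\gamma(u,h)$, and $\xi\le u\approx\id$ because $G$ is faithful. Substitution gives $\xi\le\gamma(\id,h)$.
\end{proof}

Fullness of $G_Q$ only concerns arrows between objects of $\Prd(Q)$. Closure under reindexing extends it to all codomains.

\begin{lemma}\label{lem:track}
If $G_Q$ is full, every arrow $\phi\colon(X,\xi)\to(B,\beta)$ of $\Reg(P)$ with $\xi\in Q(X)$ is in the image of $G$.
\end{lemma}

\begin{proof}
Let $j=G[\id_B]\colon(B,\beta)\to(B,\top)$. The product of $(X,\xi)$ and $(B,\top)$ is $(X\times B,\xi(\pi_1))$, which lies in $\Prd(Q)$. So $\pair{\id,j\phi}=G[\pair{u,h}]$ for some $u$ and $h$, and composing with the second projection gives $j\phi=G[h]$.

As elements of $P(X\times B)$, the arrows $j\phi$ and $\phi$ coincide. Hence $\phi(x,b)=\xi(x)\wedge hx\approx b$. It follows that $\xi\le\phi(\id,h)\le\beta(h)$, so $\phi$ is the graph of $[h]\colon(X,\xi)\to(B,\beta)$.
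\end{proof}

\begin{definition}
The subfunctor $Q$ is a \textbf{weak cover} of $P$ if all its elements are pure existential splittings, and every element of $P$ equals $\exists_f\beta$ for some arrow $f$ of $\C$ and some $\beta$ in $Q$.
\end{definition}

\begin{theorem}\label{thm:cover}
The following are equivalent:
\begin{enumerate}
\item $Q$ is a weak cover of $P$;
\item $G_Q$ induces an equivalence $\Prd(Q)_{\exw}\equiv\Ex(P)$.
\end{enumerate}
If $Q$ contains the top elements, they are also equivalent to:
\begin{enumerate}
\item[3.] $G_Q$ induces an equivalence $\Prd(Q)_{\regw}\equiv\Reg(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $G_Q$ is faithful. By Theorem~\ref{thm:CV} and Lemma~\ref{lem:regex}, condition 2 is equivalent to
\begin{itemize}
\item[$(*)$] $G_Q$ is full and its image is a projective cover of $\Reg(P)$.
\end{itemize}
Every object $(A,\gamma)$ is a subobject of $(A,\top)$. So, when $Q$ contains the top elements, condition 3 is equivalent to $(*)$ as well.

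Assume 1. By Lemma~\ref{lem:proj}, $G_Q$ is full and its image consists of projectives. If $\gamma=\exists_f\beta$ with $f\colon B\to A$ and $\beta\in Q(B)$, then $G[f]\colon(B,\beta)\to(A,\gamma)$ is a regular epimorphism. This proves $(*)$.

Assume $(*)$. The elements of $Q$ are pure existential splittings by Lemmas~\ref{lem:track} and~\ref{lem:proj}. Given $\gamma\in P(A)$, choose a regular epimorphism $(B,\beta)\to(A,\gamma)$ with $\beta\in Q(B)$. By Lemma~\ref{lem:track} it is of the form $G[f]$, and so $\gamma=\exists_f\beta$.
\end{proof}

A weak cover differs from a completion in two respects. Its witnesses solve $fs=x$ only up to equality, and its quantifiers range over arbitrary arrows. The two conditions below address these differences.

\begin{definition}\label{def:adapted}
An arrow $f\colon B\to A$ is a \textbf{$Q$-fibration} if, for all $\xi\in Q(X)$, $s\colon X\to B$ and $x\colon X\to A$ with $\xi\le fs\approx x$, there is $s'\colon X\to B$ such that $fs'=x$ and $\xi\le s\approx s'$.

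A weak left class $\Lambda$ is \textbf{adapted} to $Q$ if:
\begin{itemize}
\item[(A1)] every arrow of $\Lambda$ is a $Q$-fibration;
\item[(A2)] every $\delta_A$, and every meet $\alpha\wedge\beta$ with $\alpha,\beta\in Q(A)$, is $\Lambda$-covered.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:fib}
Isomorphisms are $Q$-fibrations. So are the projections $\pi_1\colon A\times B\to A$: for $s=\pair{s_1,s_2}$, take $s'=\pair{x,s_2}$. Composites of $Q$-fibrations are $Q$-fibrations, as one sees by lifting twice.
\end{remark}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $P$ be an elementary, pure existential doctrine, let $Q$ be a subfunctor of $P$, and let $\Lambda$ be a weak left class containing the projections. The following are equivalent:
\begin{enumerate}
\item $P$ is the $\Lambda$-existential completion of $Q$;
\item $\Lambda$ is adapted to $Q$, and $G_Q$ induces an equivalence $\Prd(Q)_{\exw}\equiv\Ex(P)$.
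\end{enumerate}
If $Q$ contains the top elements, they are also equivalent to:
\begin{enumerate}
\item[3.] $\Lambda$ is adapted to $Q$, and $G_Q$ induces an equivalence $\Prd(Q)_{\regw}\equiv\Reg(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:recog} and Theorem~\ref{thm:cover}, it suffices to show that (C1) and (C2) hold if and only if $Q$ is a weak cover satisfying (A1) and (A2).

$(\Rightarrow)$ Condition (C2), applied to a projection and to $x=\id$, says that the elements of $Q$ are pure existential splittings. By (C1), $Q$ is then a weak cover, and (A2) holds.

For (A1), let $f\colon B\to A$ be in $\Lambda$ and suppose that $\xi\le fs\approx x$, with $\xi\in Q(X)$. Define $\gamma\in P(X\times B)$ by $\gamma(z,b)=(sz\approx b)$. The unit of the adjunction gives
\[\top\le\gamma(\id,s)\le(\exists_{\id_X\times f}\gamma)(\id,fs).\]
By substitution, $\xi\le(\exists_{\id_X\times f}\gamma)(\id,x)$. Since $\id_X\times f\in\Lambda$, (C2) provides $\pair{t,s'}\colon X\to X\times B$ with $\pair{t,fs'}=\pair{\id,x}$ and $\xi\le\gamma(t,s')$. Thus $t=\id$, $fs'=x$ and $\xi\le s\approx s'$.

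$(\Leftarrow)$ We first prove (C2). Suppose that $\xi\le(\exists_f\gamma)(x)$, with $f\in\Lambda$ and $\xi$ in $Q$. Lemma~\ref{lem:upto} gives $s$ with $\xi\le\gamma(s)\wedge fs\approx x$. By (A1) there is $s'$ with $fs'=x$ and $\xi\le s\approx s'$. Hence $\xi\le\gamma(s')$.

Next we show that $\Lambda$-covered elements are stable under reindexing. Let $f\in\Lambda$, let $\beta$ be in $Q$, and let $fg'=gf'$ be a weak pullback with $f'\in\Lambda$. We claim that
\begin{equation}\label{eq:bc}
(\exists_f\beta)(g)=\exists_{f'}\big(\beta(g')\big).
\end{equation}
The inequality $\ge$ follows from $\beta(g')\le(\exists_f\beta)(fg')=(\exists_f\beta)(gf')$. For the other one, use that $Q$ is a weak cover to write $(\exists_f\beta)(g)=\exists_x\xi$ with $\xi$ in $Q$. Then $\xi\le(\exists_f\beta)(gx)$, so (C2) gives $t$ with $ft=gx$ and $\xi\le\beta(t)$. Choose $s$ with $f's=x$ and $g's=t$. We obtain
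\[\xi\le\beta(g's)\le\big(\exists_{f'}(\beta(g'))\big)(x),\]
that is, $\exists_x\xi\le\exists_{f'}(\beta(g'))$. This proves \eqref{eq:bc}.

Finally we prove (C1). Let $\gamma\in P(A)$, and write $\gamma=\exists_f\beta$ with $f\colon B\to A$ arbitrary and $\beta\in Q(B)$. By (A2) and \eqref{eq:bc}, the element $f\pi_1\approx\pi_2$ of $P(B\times A)$ equals $\exists_p\rho$, with $p\in\Lambda$ and $\rho$ in $Q$. By (A2) again, $\beta(\pi_1p)\wedge\rho=\exists_q\sigma$, with $q\in\Lambda$ and $\sigma$ in $Q$. Using \eqref{eq:exists} and Frobenius reciprocity,
\[\gamma=\exists_{\pi_2}\big(\beta(\pi_1)\wedge\exists_p\rho\big)=\exists_{\pi_2}\exists_p\big(\beta(\pi_1p)\wedge\rho\big)=\exists_{\pi_2pq}\,\sigma .\]
As $\pi_2pq\in\Lambda$, the element $\gamma$ is $\Lambda$-covered.
\end{proof}

The two known theorems correspond to the smallest and the largest choice of $\Lambda$.

\begin{corollary}\label{cor:known}
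Let $P'$ be a primary subdoctrine of $P$.
\begin{enumerate}
\item \emph{(\cite{MTq})} If $P'$ is an elementary subdoctrine, then $P$ is its pure existential completion if and only if the graph functor induces $\Prd(P')_{\exl}\equiv\Ex(P)$.
\item \emph{(\cite{MT21,MT25})} If $\C$ has finite limits, then $P$ is the full existential completion of $P'$ if and only if the graph functor induces $(\Gr_{P'})_{\exl}\equiv\Ex(P)$.
\end{enumerate}
Both statements also hold for the regular completions.
\end{corollary}

\begin{proof}
In the first case, the class of projections satisfies (A1) by Remark~\ref{rem:fib}. It satisfies (A2) trivially, and $\Prd(P')$ is lex.

In the second case, $\Gr_{P'}$ is lex, and (A2) holds because $\delta_A=\exists_{\Delta_A}\top$. Condition (A1) for the diagonal $\Delta_A$ shows that $\xi\le x\approx y$ implies $x=y$, for $\xi$ in $P'$. Conversely, this implication makes every arrow a $P'$-fibration. So (A1) says that $\Gr_{P'}=\Prd(P')$, or equivalently that the graph functor is faithful on $\Gr_{P'}$.
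\end{proof}

We can also decide whether a suitable left class exists at all.

\begin{corollary}
Let $P'$ be a primary subdoctrine of $P$. Then $P$ is the completion of $P'$ along some left class containing the projections if and only if:
\begin{itemize}
\item $G_{P'}$ induces an equivalence $\Prd(P')_{\exw}\equiv\Ex(P)$, and
\item each $\delta_A$ equals $\exists_p\rho$, where $\rho$ is in $P'$ and all pullbacks of $p$ exist and are $P'$-fibrations.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Lambda_{\max}$ consist of the arrows whose pullbacks all exist and are $P'$-fibrations. By Remark~\ref{rem:fib} it is a left class containing the projections. It contains every left class satisfying (A1). So some left class containing the projections is adapted to $P'$ exactly when $\Lambda_{\max}$ is, and this is the second condition. Apply Theorem~\ref{thm:main}.
\end{proof}

It remains to consider classes which do not contain the projections. For a weak left class $\Lambda$, let $\Lambda^+$ consist of the composites $\pi f$, with $f\in\Lambda$ and $\pi$ a projection. This is a weak left class containing $\Lambda$ and the projections. Indeed, closure under composition follows from $f\pi_1=\pi_1(f\times\id)$, closure under $\id_X\times(-)$ is clear, and weak pullbacks are obtained by pasting.

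\begin{proposition}\label{prop:plus}
Suppose that $P$ is the $\Lambda$-existential completion of $Q$, for an arbitrary weak left class $\Lambda$. Then $G_Q$ induces an equivalence $\Prd(Q)_{\exw}\equiv\Ex(P)$ if and only if $P$ is also the $\Lambda^+$-existential completion of $Q$.
\end{proposition}

\begin{proof}
If $P$ is the $\Lambda^+$-existential completion, Theorem~\ref{thm:main} gives the equivalence.

Conversely, the equivalence makes the elements of $Q$ pure existential splittings, by Theorem~\ref{thm:cover}. Condition (C1) for $\Lambda^+$ follows from (C1) for $\Lambda$. For (C2), suppose that $\xi\le(\exists_{\pi_1}\exists_f\gamma)(x)$ with $f\in\Lambda$. The Beck--Chevalley condition for $\pi_1$ and the splitting property give $h$ with $\xi\le(\exists_f\gamma)(x,h)$. By (C2) for $\Lambda$, there is $s$ with $fs=\pair{x,h}$ and $\xi\le\gamma(s)$. In particular $\pi_1fs=x$.
\end{proof}

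\begin{example}
Let $K$ be any poset. Let $P(A)$ consist of the functions from the set $A$ to the frame of down-sets of $K$, and let $Q(A)$ consist of those with principal values. Here $\exists_f$ takes unions along the fibres of $f$.

Conditions (C1) and (C2) hold for the class of all functions. For (C1), cover $\gamma\in P(A)$ by the set of pairs $(a,k)$ with $k\in\gamma(a)$. For (C2), note that a principal down-set contained in a union of down-sets is contained in one of them. Theorem~\ref{thm:main} now recovers the presentation of the presheaf topos $\Ex(P)$ as the $\exw$-completion of the category of families of elements of $K$. The theorems of \cite{MT21,MT25} apply to this $Q$ only when $K$ has finite meets.
\end{example}

\section{Homotopy categories and the range of the completions}

We now start from a primary doctrine $P'$ and a weak left class $\Lambda$ containing the projections, with no ambient doctrine given. Theorem~\ref{thm:main} applies as soon as $P'^\Lambda$ is elementary, and we can say exactly when this happens. The criterion is modelled on the path objects of \cite{BM}. Descriptions of equality through transport also appear in \cite{EPR}.

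\begin{definition}
Let $p\colon A^I\to A\times A$ be in $\Lambda$, and let $\rho\in P'(A^I)$. Given $\xi\in P'(X)$, two arrows $a,a'\colon X\to A$ are \textbf{homotopic over $\xi$} if there is $h\colon X\to A^I$ with $ph=\pair{a,a'}$ and $\xi\le\rho(h)$.

The pair $(p,\rho)$ is a \textbf{path object} for $A$ if:
\begin{itemize}
\item[(P1)] $\id_A$ is homotopic to itself over $\top$;
\item[(P2)] for all $f\colon B\to Y\times A$ in $\Lambda$ and $\beta\in P'(B)$, if $fb=\pair{y,a}$, $\xi\le\beta(b)$ and $a,a'$ are homotopic over $\xi$, then there is $b'$ with $fb'=\pair{y,a'}$ and $\xi\le\beta(b')$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:path}
The doctrine $P'^\Lambda$ is elementary if and only if every object of $\C$ has a path object. In that case homotopy over $\alpha$, for arrows with domain $(A,\alpha)$, is a congruence on $\Gr_{P'}$. The quotient $\Ho(P',\Lambda)$ has finite products and weak finite limits, and
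\[\Reg(P'^\Lambda)\equiv\Ho(P',\Lambda)_{\regw},\qquad\Ex(P'^\Lambda)\equiv\Ho(P',\Lambda)_{\exw}.\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:primary}, $P'^\Lambda$ is pure existential. Consider an arbitrary element $\delta=[p,\rho]$ of $P'^\Lambda(A\times A)$. A point $(\pair{a,a'},\xi)$ forces $\delta$ exactly when $a$ and $a'$ are homotopic over $\xi$. So $\top\le\delta(a,a)$ is (P1).

For $\gamma=[f,\beta]$, the inequality $\gamma(y,a)\wedge\delta(a,a')\le\gamma(y,a')$ says that every point forcing the two terms on the left forces the term on the right. By \eqref{eq:reindex}, this is (P2) for $f$ and $\beta$. Hence $\delta$ is an equality for $A$ exactly when $(p,\rho)$ is a path object.

In that case \eqref{eq:force} shows that $\xi\le a\approx a'$ means that $a$ and $a'$ are homotopic over $\xi$. Therefore $\Ho(P',\Lambda)=\Prd(P')$. This category is closed under finite products in $\Prd(P'^\Lambda)$, and the rest is Theorem~\ref{thm:main}.
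\end{proof}

We write $T$ for the doctrine whose fibres have one element.

\begin{example}
Let $\C$ be a path category in the sense of \cite{BM}, and let $\Lambda$ be its class of fibrations. The path objects of $\C$ satisfy (P1), and (P2) follows from homotopy lifting along fibrations. Thus $\Ex(T^\Lambda)$ is the $\exw$-completion of the homotopy category of $\C$. Van den Berg and Moerdijk obtain this description for their homotopy exact completion.
\end{example}

Next we determine when weak limits can be replaced by limits. No compatibility with the graph functor is required here.

\begin{proposition}\label{prop:lex}
Let $P$ be elementary and pure existential, and let $P'$ be a primary subdoctrine which is a weak cover of $P$. The following are equivalent:
\begin{enumerate}
\item $\Ex(P)$ is equivalent to the $\exl$-completion of some lex category;
\item $\Reg(P)$ is equivalent to the $\regl$-completion of some lex category;
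\item whenever $(\alpha\wedge f\approx g)=\exists_u\omega$, with $\alpha\in P'(A)$, $f,g\colon A\to B$, $u\colon W\to A$ and $\omega\in P'(W)$, there is $k\colon W\to W$ such that
\[\omega\le\omega(k)\wedge uk\approx u\qquad\text{and}\qquad\omega(w)\wedge\omega(w')\wedge uw\approx uw'\le kw\approx kw'.\]
\end{enumerate}
\end{proposition}

\begin{proof}
In the situation of 3, the object $E=(A,\alpha\wedge f\approx g)$ is the equalizer of $G[f],G[g]\colon(A,\alpha)\to(B,\top)$. The arrow $e=G[u]\colon(W,\omega)\to E$ is a regular epimorphism with projective domain. So $E$ is projective exactly when $e$ splits.

The two inequalities say that $G[k]$ is an endomorphism of $(W,\omega)$ which satisfies $e\circ G[k]=e$ and coequalizes the kernel pair of $e$. Such endomorphisms are the composites $\sigma e$ with $\sigma$ a section of $e$. Since $G_{P'}$ is full, condition 3 therefore says that all these equalizers $E$ are projective.

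$(1\Rightarrow3)$ The projectives of an $\exl$-completion are closed under finite limits.

$(3\Rightarrow2)$ The projectives of $\Reg(P)$ are the retracts of objects of $\Prd(P')$, so they are closed under finite products. Let $\phi,\psi\colon X\to Y$ be arrows between projectives. Choose a split epimorphism $r\colon(A,\alpha)\to X$ with $\alpha$ in $P'$, and a monomorphism $j\colon Y\to(B,\top)$. The equalizer of $\phi$ and $\psi$ is a retract of the equalizer of $j\phi r$ and $j\psi r$, which is projective by 3. Thus the projectives form a lex projective cover. Every object embeds in some $(A,\top)$, so Theorem~\ref{thm:CV} gives 2.

$(2\Rightarrow1)$ This is the last statement of Theorem~\ref{thm:CV}.
\end{proof}

The criterion can fail, even for a left class with strict pullbacks.

\begin{example}\label{ex:chain}
Let $\C$ be the category of bounded chain complexes of finitely generated free abelian groups. The degreewise surjections form a left class $\Lambda$ containing the projections. Put
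\[A^I_n=A_n\oplus A_n\oplus A_{n+1},\qquad d(a,a',h)=(da,\,da',\,a'-a-dh),\]
and let $p$ be the projection to $A\times A$. Homotopy is then chain homotopy, and (P1) is clear. For (P2), suppose that $fb=\pair{y,a}$ and $a'-a=dh+hd$. By freeness, $(0,h)$ lifts along $f$ to a graded map $l$ of degree $1$. Take $b'=b+dl+ld$. So $T^\Lambda$ is elementary.

Let $A$ be $\Z$ in degree $0$, and consider the endomorphisms $2$ and $0$ of $A$. Let $W$ be the complex $\Z\xrightarrow{2}\Z$ in degrees $0$ and $-1$, and let $u\colon W\to A$ be the identity in degree $0$. A chain map into $W$ consists of a chain map $t$ into $A$ and a null-homotopy of $2t$. Comparing points, we find $(2\approx0)=\exists_u\top$.

Every endomorphism $k$ of $W$ is multiplication by an integer $n$. If $uk$ is homotopic to $u$, then $n$ is odd. Now let $v$ be the inclusion into $W$ of its component of degree $-1$. Since $uv=0$, reindexing the second inequality of Proposition~\ref{prop:lex} along $\pair{v,0}$ would make $nv$ null-homotopic. This forces $n$ to be even. Hence $\Ex(T^\Lambda)$ is not the $\exl$-completion of any lex category.
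\end{example}

\begin{remark}
Neither part of Definition~\ref{def:adapted} can be omitted from Theorem~\ref{thm:main}. For $P=T^\Lambda$ as in Example~\ref{ex:chain} and $Q=T$, the left class of all arrows satisfies (A2) but not (A1). For the powerset doctrine on $\mathsf{Set}$ and $Q=T$, the class of projections satisfies (A1) but not (A2). In both cases $Q$ is a weak cover.
\end{remark}

The equivalence in Theorem~\ref{thm:main} must also be the canonical one.

\begin{example}
Let $\C$ have the powers $\N^n$ as objects and the primitive recursive functions as arrows. Let $P(\N^n)$ consist of the recursively enumerable subsets, ordered by inclusion. Every recursively enumerable relation contains a partial recursive function with the same domain. So all regular epimorphisms of $\Reg(P)$ split, and $\Ex(P)\equiv\Reg(P)_{\exl}$.

Nevertheless, $P$ has no weak cover. A weak cover would contain a non-empty set and hence, by reindexing, an infinite set $\alpha\subseteq\N^n$. Let $F$ be a recursive function which eventually exceeds each primitive recursive function. Then $\alpha(x)\le\exists y\,(y=F(\max x))$ has no primitive recursive witness, so $\alpha$ is not a splitting.

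In particular, $P$ is not the pure existential completion of the primitive recursive predicates. That completion maps onto $P$, but it is ordered by primitive recursive transformations of witnesses. Its description by recursively enumerable predicates in \cite[Sec.~6]{MTq} should be read with this finer order.
\end{example}

We finish by determining the exact categories to which these results apply. Call a class $\M$ of monomorphisms of a lex category $\D$ a \textbf{stable system} if it contains the isomorphisms and the diagonals and is closed under composition and pullback. Such a class contains all regular monomorphisms. An object $I$ is \textbf{$\M$-injective} if arrows into $I$ extend along the arrows of $\M$. We say that $\D$ has \textbf{enough $\M$-injectives} if every object has an arrow in $\M$ to an $\M$-injective.

Dagnino and Pasquali \cite{DP2} characterize comprehension completions of relational doctrines through injective objects. The following lemma is an analogue for categories which are not equipped with a doctrine.

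\begin{lemma}\label{lem:inj}
A lex category $\D$ is equivalent to $\Prd(P')$ for some elementary doctrine $P'$ if and only if it has enough $\M$-injectives for some stable system $\M$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ In $\Prd(P')$, call $[\id]\colon(A,\alpha)\to(A,\beta)$ an inclusion when $\alpha\le\beta$. Let $\M$ consist of the arrows which are isomorphic, over their codomain, to an inclusion. The pullback of this inclusion along $[g]\colon(B,\gamma)\to(A,\beta)$ is the inclusion of $(B,\gamma\wedge\alpha(g))$. So $\M$ is stable under pullback.

To compose two arrows of $\M$, replace the outer one by an inclusion and pull the inner one back along the resulting isomorphism. The composite is then isomorphic to a composite of inclusions, which is an inclusion. The diagonal of $(A,\alpha)$ is isomorphic to the inclusion of $(A\times A,\alpha(\pi_1)\wedge\alpha(\pi_2)\wedge\delta_A)$. Thus $\M$ is a stable system.

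An arrow $[h]$ into $(A,\top)$ extends along any inclusion, using the same representative $h$. So $(A,\top)$ is $\M$-injective, and $(A,\alpha)$ has an inclusion into it.

$(\Leftarrow)$ Let $\C$ be the full subcategory of $\M$-injectives, which is closed under finite products. Let $P'(I)$ be the poset of subobjects of $I$ represented by arrows of $\M$, with reindexing by pullback. These subobjects are closed under finite intersections and include the diagonals, so $P'$ is elementary.

Choose a representative $m\colon X\to I$ of each element of $P'$. Send the object $(I,m)$ to $X$, and send $[f]\colon(I,m)\to(I',m')$ to the restriction $X\to X'$ of $f$. This functor is well defined and faithful, because $m\le f\approx g$ means $fm=gm$. It is full, because for $t\colon X\to X'$ the arrow $m't$ extends along $m$. It is essentially surjective, because there are enough $\M$-injectives.
\end{proof}

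\begin{theorem}\label{thm:range}
Let $\E$ be an exact category, and let $\Proj(\E)$ be its full subcategory of projectives.
\begin{enumerate}
\item $\E$ is equivalent to $\Ex(P'^\Lambda)$, for a primary doctrine $P'$ and a weak left class $\Lambda$ containing the projections such that $P'^\Lambda$ is elementary, if and only if $\Proj(\E)$ is a projective cover closed under finite products.
\item $\E$ is equivalent to $\Ex(P'^\exists)$, for an elementary doctrine $P'$, if and only if $\Proj(\E)$ is a projective cover closed under finite limits and has enough $\M$-injectives for some stable system $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Theorem~\ref{thm:main}, $\Prd(P')$ is a projective cover of $\Ex(P'^\Lambda)$. It is closed under finite products, and hence so is the class of its retracts.

Conversely, let $\C=\Proj(\E)$. This category has finite products and weak pullbacks, so all its arrows form a weak left class $\Lambda$. The diagonals are path objects for $T$, and $\Ho(T,\Lambda)=\C$. Theorems~\ref{thm:path} and~\ref{thm:CV} give $\Ex(T^\Lambda)\equiv\C_{\exw}\equiv\E$.

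2. If $P'$ is elementary, then $P'^\exists$ is elementary with the same equality \cite{Tr}. So $\Ex(P'^\exists)\equiv\Prd(P')_{\exl}$ by Corollary~\ref{cor:known}. The projectives of this category are closed under finite limits and form a category equivalent to $\Prd(P')$. Lemma~\ref{lem:inj} gives the stable system.

Conversely, Lemma~\ref{lem:inj} gives an elementary $P'$ with $\Proj(\E)\equiv\Prd(P')$. Then $\E\equiv\Prd(P')_{\exl}\equiv\Ex(P'^\exists)$.
\end{proof}

Full existential completions over lex bases give exactly the $\exl$-completions \cite{MT21}. They lie strictly between the two cases of the theorem.

\begin{corollary}
Some $\exl$-completion is not equivalent to $\Ex(P'^\exists)$ for any elementary doctrine $P'$. Some exact completion $\Ex(P'^\Lambda)$, with $\Lambda$ a left class containing the projections, is not equivalent to any $\exl$-completion.
\end{corollary}

\begin{proof}
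Let $\D$ be the category of finitely generated abelian groups. Every stable system $\M$ on $\D$ contains the regular monomorphisms $n\colon\Z\to\Z$ for $n\ge1$. So an $\M$-injective is divisible and finitely generated, hence zero, and $\Z$ does not embed in one. Since $\Proj(\D_{\exl})\equiv\D$, Theorem~\ref{thm:range} gives the first statement. The second is Example~\ref{ex:chain}.
\end{proof}

\section{Conclusion}

We have characterized the existential completions along every weak left class containing the projections in terms of their regular and exact completions. The exact completion detects that the generators form a weak cover, and adaptedness of the class is precisely the remaining condition. The theorems of Maietti and Trotta are the cases in which equality is already present among the generators or is equality of arrows.

The extension reaches more categories, and not just more presentations of them. Pure existential completions give only the $\exl$-completions of categories with enough injectives for a stable system. Generalized existential completions give all exact categories with enough projectives closed under finite products.

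This last statement uses weak left classes. With strict pullbacks one already goes beyond the $\exl$-completions, by Example~\ref{ex:chain}, but we have not determined exactly which exact categories arise under that restriction.

\end{document}
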